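\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}

\begin{document}

\title{On the Sharp Trace Constant for Polynomials on Simplices and the
Minimal Interior Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best constant in the inverse trace inequality for polynomials of degree
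$p$ on a $d$-simplex is known for one facet. For the whole boundary, the
standard estimate adds up the facet bounds and thereby pays a factor $d+1$.

We determine the whole-boundary constant asymptotically as $p\to\infty$, for
every simplex and every $d\geq2$. The correct replacement for $d+1$ is the
constant $M_d$ of Maynard's sieve for gaps between primes. It equals
$1.3859\ldots$ for triangles, is less than $1.648$ for tetrahedra, and grows
like $\log d$. We also prove a closed-form bound for all $p$, whose leading
coefficient is within $0.2\%$ of the optimum for $d=2,3$. Finally, we show that
the trace constant is exactly the threshold for coercivity of the symmetric
interior penalty method on general simplicial meshes.
\end{abstract}

\section{Introduction}

The subject of this paper is the least constant $C_p(K)$ in the inverse trace
inequality
\begin{equation}\label{eq:trace}
\int_{\partial K}u^2\leq C_p(K)\int_K u^2\qquad\forall u\in\Pol_p(K),
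\end{equation}
where $K\subset\R^d$, $d\geq2$, is a simplex and $\Pol_p(K)$ is the space of
polynomials of total degree at most $p$. Inequalities of this kind determine the
penalty in the symmetric interior penalty Galerkin (SIPG) method
\cite{Wheeler,Arnold}, and they enter the time step restrictions of explicit
discontinuous Galerkin schemes. The size of the constant matters: a penalty that
is too small destroys coercivity, and one that is too large impairs the
conditioning.

If $\partial K$ is replaced by a single facet $F$, the problem was solved in
2003 by Warburton and Hesthaven \cite{WH}. The best constant is
$\tau_p|F|/|K|$ with
\[
\tau_p:=\frac{(p+1)(p+d)}{d}.
\]
A recent refinement, again for one facet, is given in \cite{DW}. The result of
\cite{WH} is the basis of the explicit penalties in \cite{Shahbazi,ER,AR,DG}.
Dong and Georgoulis \cite{DG} describe the penalty which results from adding up
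the $d+1$ facet bounds as the sharpest general estimate for simplicial meshes
known to them. Alternatively, one can compute a sufficient penalty from local
eigenvalue problems \cite{GV,OKE}.

Much less is known about the whole boundary. Chan, Wang, Modave, Remacle and
Warburton \cite{Chan} compare the facet-wise estimate with numerically computed
constants and report that they found no explicit expression for the latter on
the tetrahedron. To our knowledge, the leading term of $C_p(K)$ has not been
identified for any simplex, not even for a triangle. It has also been open
whether the loss of a factor of order $d$ is genuine for large $p$.

We answer both questions. Let $\Lambda_p$ be the affine invariant version of
$C_p(K)$ in which all integrals are replaced by mean values and the facets are
summed (Def.~\ref{def:Lambda}). The facet-wise estimate reads
$\Lambda_p\leq(d+1)\tau_p$. After the preparations in Sections
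\ref{sec:setting} and \ref{sec:orth} we obtain the following results.

\medskip
a) In Section \ref{sec:explicit} we prove, for all $p\geq0$ and $d\geq2$,
\[
d+1+\frac{2p(p+d+1)}{d+1}\leq\Lambda_p\leq\frac{\log d}{d-1}\,(p+a_d)^2,
\qquad a_d:=\max\{d,13/6\}.
\]
On triangles and tetrahedra, the upper bound is better than $(d+1)\tau_p$ for
every $p\geq1$.

b) In Section \ref{sec:limit} we show that $\Lambda_p/\tau_p\to M_d$ as
$p\to\infty$, where $M_d$ is the constant introduced by Maynard \cite{Maynard}
in his work on small gaps between primes. More generally, we find the limit of
$C_p(K)/p^2$ for every simplex. For a triangle it is given by a scalar equation
in the lengths of the two longest edges.

c) In Section \ref{sec:sipg} we prove that $\Lambda_{k-1}$ is precisely the
threshold for the penalty parameter of the SIPG method of degree $k$ on the
class of all simplicial meshes. For large $k$, the usual sufficient value is
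thus too large by a factor of about $2.16$ in two and $2.43$ in three
dimensions, and no further reduction is possible.
\medskip

The proof of a) treats all facets at once. We expand with respect to Jacobi
polynomials in each barycentric coordinate and use that these coordinates sum
to one. This gives identities between the traces of orthogonal polynomials
which are invisible on a single facet. They are combined with a discrete
version of the Cauchy--Schwarz weights by which $M_d$ was estimated in
\cite{Polymath}. The proof of b) passes from polynomials to band-limited
functions, a principle known from the study of Nikolskii constants (see, e.g.,
\cite{DGT}). Two elementary computations are collected in the appendices.

\section{Setting}\label{sec:setting}

\subsection{The trace constant}

Throughout, $d\geq2$ and all functions are real valued. The simplex $K$ has
vertices $z_0,\ldots,z_d$, barycentric coordinates $\lambda_0,\ldots,\lambda_d$
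and facets $F_i=\{x\in K:\lambda_i(x)=0\}$. If $D$ is a simplex or a facet, we
use the \emph{normalized} scalar product and norm
\[
(u,v)_D:=\frac1{|D|}\int_Duv,\qquad\|u\|_D:=(u,u)_D^{1/2}.
\]

\begin{definition}\label{def:Lambda}
For $p\geq0$ and weights $w=(w_0,\ldots,w_d)\in(0,\infty)^{d+1}$, the
\emph{trace constant} is
\[
\Lambda_p(w):=\max_{u\in\Pol_p(K)\setminus\{0\}}
\frac{\sum_{i=0}^dw_i\|u\|_{F_i}^2}{\|u\|_K^2}.
\]
We abbreviate $\Lambda_p:=\Lambda_p(1,\ldots,1)$.
\end{definition}

By affine invariance, $\Lambda_p(w)$ does not depend on $K$. The choice
$w_i=|F_i|/|K|$ gives the constant $C_p(K)$ in \eqref{eq:trace}. The theorem of
\cite{WH} implies $\Lambda_p(w)\leq\tau_p\sum_iw_i$.

\subsection{Maynard's variational problem}

For $t$ in the orthant $\R^N_+:=[0,\infty)^N$ let $|t|$ be the sum of the
coordinates of $t$. The norm of $L^2(\R^N_+)$ is denoted by $\|\cdot\|$. We put
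\[
J_i(f):=\int_{\R_+^{N-1}}\Big(\int_0^\infty f(t)\,dt_i\Big)^2
\prod_{j\neq i}dt_j .
\]

\begin{definition}\label{def:M}
For $w\in(0,\infty)^d$ let $M(w)$ be the supremum of
$\sum_{i=1}^dw_iJ_i(f)/\|f\|^2$ over all nonzero $f\in L^2(\R^d_+)$ which vanish
for $|t|>1$. \emph{Maynard's constant} is $M_d:=M(1,\ldots,1)$.
\end{definition}

For such $f$ we have $J_i(f)\leq\|f\|^2$, so $M(w)$ is finite. The function $M$
is symmetric, homogeneous of degree one and nondecreasing in each weight. It is
shown in \cite{Polymath} that, with an absolute constant $C$,
\begin{equation}\label{eq:Mvalues}
M_2=1.3859\ldots,\qquad M_3\geq1.646,\qquad
\log d-C\leq M_d\leq\frac{d}{d-1}\log d .
\end{equation}
These facts serve only to interpret our results and are not used in the proofs.

\section{Traces of orthogonal polynomials}\label{sec:orth}

\begin{notation}\label{not:numbers}
For integers $n\geq0$ we set
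\[
\nu_n:=2n+d,\qquad y_n:=2n+d-1,\qquad\mu_n:=n(n+d),\qquad s_n:=n(n+d-1).
\]
Thus $y_n=\nu_n-1$, $y_{n+1}=\nu_n+1$, $4\mu_n=\nu_n^2-d^2$ and
$4s_n=y_n^2-(d-1)^2$.

For $D\in\{K,F_0,\ldots,F_d\}$ let $\V_n(D)$ be the orthogonal complement of
$\Pol_{n-1}(D)$ in $\Pol_n(D)$, where $\Pol_{-1}:=\{0\}$. For functions on
$\partial K$ which are polynomials on each facet we write
\[
\langle f,g\rangle:=\sum_{i=0}^d(f,g)_{F_i},\qquad
\|f\|_\partial:=\langle f,f\rangle^{1/2}.
\]
The operator $\Pi_j$ acts on each facet $F_i$ as the orthogonal projection onto
$\V_j(F_i)$, and $S:=\sum_{j\geq0}s_j\Pi_j$.
\end{notation}

We recall the classical orthogonal basis associated with a facet $F_i$ (cf.\
\cite{DX}). Write $x\in K$ as $x=z_i+r(\xi-z_i)$ with $r=1-\lambda_i(x)$ and
$\xi\in F_i$. The normalized measure on $K$ is the product of
$d\,r^{d-1}dr$ on $(0,1)$ and the normalized measure on $F_i$. Let
$P_k^{(\alpha,\beta)}$ denote the Jacobi polynomials. For $Y\in\V_j(F_i)$ and
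$n\geq j$, put
\[
\psi_{n,Y}(x):=r^jP_{n-j}^{(0,2j+d-1)}(2r-1)\,Y(\xi).
\]
The function $r^jY(\xi)$ is a homogeneous polynomial of degree $j$ in $x-z_i$,
so $\psi_{n,Y}\in\Pol_n(K)$. The polynomials $P_k:=P_k^{(0,\beta)}(2r-1)$ are
orthogonal for the weight $r^\beta$, take the value $1$ at $r=1$, and satisfy
$\int_0^1P_k^2r^\beta dr=1/(2k+\beta+1)$. Hence,
\begin{equation}\label{eq:psi}
\psi_{n,Y}|_{F_i}=Y,\qquad
(\psi_{n,Y},\psi_{n',Y'})_K=\delta_{nn'}\frac{d}{\nu_n}(Y,Y')_{F_i}.
\end{equation}
By a count of dimensions, $\V_n(K)$ is spanned by the $\psi_{n,Y}$ with
$Y\in\V_j(F_i)$, $0\leq j\leq n$. In particular,
\begin{equation}\label{eq:onedegree}
\|v\|_{F_i}^2=\frac{\nu_n}{d}\|v\|_K^2\qquad\forall v\in\V_n(K).
\end{equation}
The three-term recurrence \cite[\S18.9]{DLMF} can be written as
\[
(1-r)P_k=\frac{(k+1)(k+\beta+1)}{(2k+\beta+1)(2k+\beta+2)}(P_k-P_{k+1})
+\frac{k(k+\beta)}{(2k+\beta)(2k+\beta+1)}(P_k-P_{k-1}).
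\]
For $k=n-j$ and $\beta=2j+d-1$ it becomes
\begin{equation}\label{eq:recurrence}
\lambda_i\psi_{n,Y}=\frac{s_{n+1}-s_j}{\nu_ny_{n+1}}(\psi_{n,Y}-\psi_{n+1,Y})
+\frac{s_n-s_j}{\nu_ny_n}(\psi_{n,Y}-\psi_{n-1,Y}),
\end{equation}
where the last term is absent for $n=j$. The following lemma couples the
facets.

\begin{lemma}\label{lem:identities}
For $n\geq0$ let $u_n\in\V_n(K)$ and set
\begin{equation}\label{eq:phi}
\varphi_n:=\frac1{\nu_n}u_n|_{\partial K},\qquad
e_n:=\frac{\|u_n\|_K^2}{d\nu_n}.
\end{equation}
Then
\begin{align}
\|\varphi_n\|_\partial^2&=(d+1)e_n,\label{eq:I1}\\
\langle\varphi_n,S\varphi_n\rangle&=(d-1)\mu_ne_n,\label{eq:I2}\\
\langle\varphi_n,(s_{n+1}-S)\varphi_{n+1}\rangle&=0.\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{eq:I1} follows from \eqref{eq:onedegree}. Fix $i$ and expand
$u_n$ and $u_{n+1}$ in the basis associated with $F_i$. Then \eqref{eq:psi} and
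\eqref{eq:recurrence} give
\begin{align*}
(\lambda_iu_n,u_{n+1})_K&=-\frac{d}{y_{n+1}}
\big(\varphi_n,(s_{n+1}-S)\varphi_{n+1}\big)_{F_i},\\
(\lambda_iu_n,u_n)_K&=d\,\Big(\varphi_n,
\Big[\frac{s_{n+1}-S}{y_{n+1}}+\frac{s_n-S}{y_n}\Big]\varphi_n\Big)_{F_i}.
\end{align*}
We sum over $i$ and use $\sum_i\lambda_i=1$. The first line yields
\eqref{eq:I3}, because $(u_n,u_{n+1})_K=0$. For the second line we write
$\nu=\nu_n$ and note that $y_ny_{n+1}=\nu^2-1$ and
$s_{n+1}y_n+s_ny_{n+1}=\frac\nu2(\nu^2-1-(d-1)^2)$. With \eqref{eq:I1} we get
\[
\nu e_n=\frac{\nu\,(\nu^2-1-(d-1)^2)}{2(\nu^2-1)}\,(d+1)e_n
-\frac{2\nu}{\nu^2-1}\langle\varphi_n,S\varphi_n\rangle .
\]
This means $4\langle\varphi_n,S\varphi_n\rangle=(d-1)(\nu^2-d^2)e_n$, which is
\eqref{eq:I2}.
\end{proof}

\section{Explicit bounds for every polynomial degree}\label{sec:explicit}

\begin{theorem}\label{thm:explicit}
Let $d\geq2$ and $a_d:=\max\{d,13/6\}$. For all $p\geq0$,
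\begin{equation}\label{eq:explicit}
d+1+\frac{2p(p+d+1)}{d+1}\leq\Lambda_p\leq\frac{\log d}{d-1}\,(p+a_d)^2 .
\end{equation}
\end{theorem}

The two inequalities are proved in the next two subsections.

\subsection{The upper bound}

Let $u=\sum_{n=0}^pu_n$ with $u_n\in\V_n(K)$. We define $\varphi_n$ and $e_n$ by
\eqref{eq:phi} and set them to zero for $n=-1$ and $n=p+1$. For
$0\leq m\leq p+1$ let
\[
g_m:=\tfrac12(\varphi_m+\varphi_{m-1}),\qquad
h_m:=\tfrac12(\varphi_m-\varphi_{m-1}).
\]
Since $y_n+y_{n+1}=2\nu_n$, and since $g_m$ has degree at most $m$ on each
facet, we have
\begin{equation}\label{eq:split}
u|_{\partial K}=\sum_{m=0}^{p+1}y_mg_m,\qquad\Pi_jg_m=0\quad\text{for }j>m .
\end{equation}
For a parameter $X>y_{p+1}$ we introduce the positive weights
\begin{equation}\label{eq:W}
W_{m,j}:=(1+\delta_{mj})(X^2-y_m^2)+d\,(y_m^2-y_j^2),
\qquad0\leq j\leq m\leq p+1 .
\end{equation}
They are modelled on the weights $1-|t|+d\,t_i$ in \cite[Sec.~6]{Polymath},
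with $y_m^2/X^2$ in the role of $|t|$ and $(y_m^2-y_j^2)/X^2$ in that of $t_i$.

\begin{lemma}\label{lem:energy}
It holds that
\[
\sum_{m=0}^{p+1}\sum_{j=0}^my_mW_{m,j}\|\Pi_jg_m\|_\partial^2
\leq\Big(X^2+2d-\frac2d\Big)\|u\|_K^2 .
\]
\end{lemma}

\begin{proof}
Because of $y_m^2-y_j^2=4(s_m-s_j)$, the left-hand side equals
\begin{equation}\label{eq:QR}
\sum_{m=0}^{p+1}\big((X^2-y_m^2)\,y_mQ_m+4d\,y_mR_m\big),
\end{equation}
where
\[
Q_m:=\|g_m\|_\partial^2+\|\Pi_mg_m\|_\partial^2,\qquad
R_m:=\langle g_m,(s_m-S)g_m\rangle .
\]

\textbf{The terms $R_m$.} The mixed term vanishes by \eqref{eq:I3}. From
\eqref{eq:I1} and \eqref{eq:I2} we get for $m\geq1$
\begin{align}
4R_m&=\big((d+1)s_m-(d-1)\mu_{m-1}\big)e_{m-1}
+\big((d+1)s_m-(d-1)\mu_m\big)e_m\notag\\
&=y_m\big((m+d-1)e_{m-1}+me_m\big)\notag\\
&=\tfrac12y_m\big((y_m+d-1)e_{m-1}+(y_m-d+1)e_m\big).\label{eq:R}
\end{align}
For $m=0$ both sides of \eqref{eq:R} are zero.

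\textbf{The terms $Q_m$.} Let $m\geq1$. We have $\Pi_m\varphi_{m-1}=0$ and
therefore $\Pi_mg_m=\Pi_mh_m$. Since $S\geq s_m\Pi_m$,
\[
Q_m\leq\|g_m\|_\partial^2+\frac1{s_m}\langle h_m,Sh_m\rangle .
\]
The mixed terms on the right add up to
$\langle\varphi_{m-1},(s_m-S)\varphi_m\rangle/(2s_m)=0$. We use
$\mu_{m-1}/s_m=1-1/m$ and $\mu_m/s_m=1+1/(m+d-1)$ to obtain
\[
4Q_m\leq\Big(2d-\frac{d-1}{m}\Big)e_{m-1}+\Big(2d+\frac{d-1}{m+d-1}\Big)e_m .
\]
As $2m\leq y_m\leq2(m+d-1)$, this implies
\begin{equation}\label{eq:Q}
y_mQ_m\leq\tfrac12\big((dy_m-d+1)e_{m-1}+(dy_m+d-1)e_m\big).
\end{equation}
For $m=0$ both sides of \eqref{eq:Q} are equal to $\frac12(d^2-1)e_0$.

\textbf{Summation.} We insert \eqref{eq:R} and \eqref{eq:Q} into
\eqref{eq:QR}. The number $e_n$ occurs for $m=n$ and for $m=n+1$. With
$\nu=\nu_n$, its total coefficient is
\begin{align*}
&\tfrac12\big(X^2-(\nu-1)^2\big)(d\nu-1)+\tfrac d2(\nu-1)^2(\nu-d)\\
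&\qquad+\tfrac12\big(X^2-(\nu+1)^2\big)(d\nu+1)+\tfrac d2(\nu+1)^2(\nu+d)
=d\nu\Big(X^2+2d-\frac2d\Big).
\end{align*}
The assertion follows from $\sum_nd\nu_ne_n=\|u\|_K^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:explicit}]
Define $X>0$ by
\begin{equation}\label{eq:X}
X^2+2d-\frac2d=4(p+a_d)^2 .
\end{equation}
Lemma \ref{lem:sum} in the appendix shows that $X>y_{p+1}$ and
\begin{equation}\label{eq:sum}
\sum_{m=j}^{p+1}\frac{y_m}{W_{m,j}}\leq\frac{\log d}{4(d-1)},
\qquad0\leq j\leq p .
\end{equation}
By \eqref{eq:split} and the Cauchy--Schwarz inequality,
\[
\|\Pi_j(u|_{\partial K})\|_\partial^2
=\Big\|\sum_{m=j}^{p+1}y_m\Pi_jg_m\Big\|_\partial^2
\leq\frac{\log d}{4(d-1)}\sum_{m=j}^{p+1}y_mW_{m,j}\|\Pi_jg_m\|_\partial^2 .
\]
We sum over $0\leq j\leq p$ and apply Lemma \ref{lem:energy} and \eqref{eq:X}.
\end{proof}

\subsection{The lower bound}

We test with a polynomial which is concentrated at the vertex $z_0$, namely
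\[
u:=\Phi(r),\qquad r=1-\lambda_0,\qquad\Phi(r):=P_p^{(d,0)}(1-2r).
\]
For $d=3$, this polynomial and its orthogonality were used in
\cite[Lem.~3.3]{ST} in connection with spurious Stokes pressures.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:explicit}]
All integrals are taken over $(0,1)$. The polynomial $\Phi$ is orthogonal to
$\Pol_{p-1}$ for the weight $r^d$, and it satisfies $\Phi(1)^2=1$ and
\begin{equation}\label{eq:ode}
-\big(r^{d+1}(1-r)\Phi'\big)'=\kappa\,r^d\Phi,\qquad\kappa:=p(p+d+1).
\end{equation}
Thus $\|u\|_{F_0}=1$ and
$\|u\|_K^2=d\int\Phi^2r^{d-1}=\Phi(1)^2-2\int\Phi\Phi'r^d=1$.

Let $c:=\int\Phi r^{d-1}$. By orthogonality, $\int\Phi qr^{d-1}=c\,q(0)$ for all
$q\in\Pol_p$, and $q=\Phi$ gives $c\,\Phi(0)=1/d$. Comparing the coefficients
of $r^d$ in \eqref{eq:ode}, we find $\Phi'(0)=-\kappa\Phi(0)/(d+1)$. Next we
divide \eqref{eq:ode} by $r$ and integrate by parts twice:
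\[
\kappa c=-\int r^{d-1}(1-r)\Phi'=(d-1)\int\Phi r^{d-2}-d\,c .
\]
Write $\Phi=\Phi(0)+rq$, so that $q(0)=\Phi'(0)$. For $i\neq0$ it follows that
\[
\|u\|_{F_i}^2=(d-1)\int\Phi^2r^{d-2}
=\Phi(0)(\kappa+d)c+(d-1)c\,\Phi'(0)=1+\frac{2\kappa}{d(d+1)} .
\]
Summation over the facets gives $\|u\|_\partial^2=d+1+2\kappa/(d+1)$.
\end{proof}

\begin{remark}
For every $p\geq0$, the ratio of the two bounds in \eqref{eq:explicit} is less
than $1.25$ if $d=2$ and less than $1.4$ if $d=3$; each claim is a quadratic
inequality in $p$ with negative discriminant. Table \ref{tab:values} compares
the bounds with the facet-wise estimate.
\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{c|l|rrrrr}
 & $p$ & 1 & 2 & 4 & 8 & 16\\\hline
 & lower bound in \eqref{eq:explicit} & 5.6 & 9.6 & 21.6 & 61.6 & 205.6\\
$d=2$ & upper bound in \eqref{eq:explicit} & 7.0 & 12.1 & 26.4 & 71.7 & 228.8\\
 & $(d+1)\tau_p$ & 9.0 & 18.0 & 45.0 & 135.0 & 459.0\\\hline
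 & lower bound in \eqref{eq:explicit} & 6.5 & 10.0 & 20.0 & 52.0 & 164.0\\
$d=3$ & upper bound in \eqref{eq:explicit} & 8.8 & 13.8 & 27.0 & 66.5 & 198.3\\
 & $(d+1)\tau_p$ & 10.7 & 20.0 & 46.7 & 132.0 & 430.7
\end{tabular}
\caption{Bounds for $\Lambda_p$, rounded outwards.}\label{tab:values}
\end{table}

\section{The trace constant for large polynomial degree}\label{sec:limit}

For $w\in(0,\infty)^{d+1}$ and $0\leq\alpha\leq d$, let
$w^\alpha\in(0,\infty)^d$ arise from $w$ by deleting $w_\alpha$. These are the
weights of the facets which meet at the vertex $z_\alpha$.

\begin{theorem}\label{thm:limit}
For $d\geq2$ and $w\in(0,\infty)^{d+1}$,
\[
\lim_{p\to\infty}\frac{\Lambda_p(w)}{\tau_p}
=M^*:=\max_{0\leq\alpha\leq d}M(w^\alpha).
\]
In particular, $\Lambda_p/\tau_p\to M_d$.
\end{theorem}

Since $\tau_p/p^2\to1/d$, we have to show that
$d\,\Lambda_p(w)/p^2\to M^*$.

\subsection{Two differential operators}

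On $\R^N_+$ we consider
\[
H:=-\sum_i\partial_ix_i\partial_i,\qquad E:=\sum_ix_i\partial_i,
\]
and the Hankel transform
\[
\widehat U(t):=\int_{\R^N_+}U(x)\prod_i\mathrm{J}_0\big(2\sqrt{x_it_i}\big)\,dx,
\]
where $\mathrm{J}_0$ is the Bessel function. We identify $U$ with the function
$U(|\zeta_1|^2,\ldots,|\zeta_N|^2)$ of $\zeta\in(\R^2)^N$, where $|\zeta_i|$ is
the Euclidean length, and we write $U\in\mathcal S_N$ if this is a Schwartz
function. Then $dx$ corresponds to $\pi^{-N}d\zeta$, the operator $H$ to
$-\frac14\Delta$, the operator $E$ to $\frac12\zeta\cdot\nabla$, and the Hankel
transform to the Fourier transform with kernel
$\pi^{-N}e^{-2\mathrm{i}\zeta\cdot\eta}$. Hence, $H$ and $E$ map $\mathcal S_N$
into itself, and the Hankel transform is an involution of $\mathcal S_N$ with
\begin{equation}\label{eq:hankel}
\|\widehat U\|=\|U\|,\qquad\widehat{HU}=|t|\,\widehat U,\qquad
\int_{\{x_i=0\}}U^2=J_i(\widehat U).
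\end{equation}
For the last identity, observe that $U|_{x_i=0}$ is the Hankel transform of
$\int_0^\infty\widehat U\,dt_i$ in the remaining $N-1$ variables.

On $K$ we use the Jacobi operator $L$. If any $d$ of the barycentric coordinates
are taken as coordinates $x_1,\ldots,x_d$, it is given by
\begin{equation}\label{eq:L}
L=H+E(E+d).
\end{equation}
It is symmetric on $C^\infty(K)$ with respect to $(\cdot,\cdot)_K$, and
$L=\mu_n$ on $\V_n(K)$; see \cite[Sec.~5.3]{DX}.

\subsection{The lower limit}

\begin{proposition}\label{prop:liminf}
It holds that $\liminf_{p\to\infty}d\,\Lambda_p(w)/p^2\geq M^*$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the bound with $M(w^0)$ in place of $M^*$. Let
$K=\{x\in\R^d_+:|x|\leq1\}$ with $\lambda_i=x_i$ for $i\geq1$. Choose a smooth
function $f$ with $\|f\|=1$ whose support is a compact subset of
$\{t:t_i>0\ \forall i,\ |t|\leq\vartheta\}$ for some $\vartheta<1$. Such
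functions suffice to approach the supremum in Definition \ref{def:M}. Then
$U:=\widehat f$ belongs to $\mathcal S_d$ and is an entire function of $x$. Put
$u_p(x):=U(p^2x)$ on $K$. A change of variables and \eqref{eq:hankel} give, for
$1\leq i\leq d$ and $p\to\infty$,
\begin{equation}\label{eq:scaled}
\|u_p\|_K^2=d!\,p^{-2d}(1+o(1)),\qquad
\|u_p\|_{F_i}^2=(d-1)!\,p^{2-2d}(J_i(f)+o(1)).
\end{equation}

We show that $u_p$ is close to a polynomial of degree $p$. For $\ell\geq1$,
formula \eqref{eq:L} implies
\[
(L^\ell u_p)(x)=p^{2\ell}\big[\big(H+p^{-2}E(E+d)\big)^\ell U\big](p^2x).
\]
Consequently,
\[
\limsup_{p\to\infty}\frac{\|L^\ell u_p\|_K}{p^{2\ell}\|u_p\|_K}
\leq\|H^\ell U\|=\big\||t|^\ell f\big\|\leq\vartheta^\ell .
\]
Let $q_p$ be the orthogonal projection of $u_p$ onto $\Pol_p(K)$, and write
$v_p:=u_p-q_p=\sum_{n>p}v_{p,n}$ with $v_{p,n}\in\V_n(K)$. The series converges
uniformly, since $u_p$ is smooth on $K$. For $n>p$ we have $\mu_n\geq p^2$, so
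$\|Lv_p\|_K\leq p^{2-2\ell}\|L^\ell u_p\|_K$. As $\ell$ is arbitrary,
\[
\|Lv_p\|_K=o(p^2)\,\|u_p\|_K .
\]
By \eqref{eq:onedegree} and the Cauchy--Schwarz inequality,
\[
\|v_p\|_{F_i}\leq\sum_{n>p}\Big(\frac{\nu_n}d\Big)^{1/2}\|v_{p,n}\|_K
\leq\Big(\sum_{n>p}\frac{\nu_n}{d\mu_n^2}\Big)^{1/2}\|Lv_p\|_K
=o(p)\,\|u_p\|_K ,
\]
because the last sum is $O(p^{-2})$. Hence, the second relation in
\eqref{eq:scaled} remains true for $q_p$, while $\|q_p\|_K\leq\|u_p\|_K$. With
$q_p$ as a test function we obtain
$\liminf d\,\Lambda_p(w)/p^2\geq\sum_{i=1}^dw_iJ_i(f)$.
\end{proof}

\subsection{The upper limit}

\begin{proposition}\label{prop:limsup}
It holds that $\limsup_{p\to\infty}d\,\Lambda_p(w)/p^2\leq M^*$.
\end{proposition}

\begin{proof}
Fix $0<\delta<1$ and an integer $\ell\geq1$. The constants $C$ below may depend
on $d$, $\delta$, $\ell$, but not on $p\geq1$ or $u$. Let $u\in\Pol_p(K)$ be a
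maximizer in Definition \ref{def:Lambda} with $\|u\|_K=1$.

\textbf{Step 1: Extension to the orthant.} We identify $K$ with the set
$\{\lambda\in\R_+^{d+1}:|\lambda|=1\}$ and write
$x=(x_0,\ldots,x_d)\in\R^{d+1}_+$ as $x=\rho\lambda$ with $\rho=|x|$. Lebesgue
measure on $\R_+^{d+1}$ is the product of $\rho^dd\rho/d!$ and the normalized
measure on $K$. On $\{x_i=0\}$ it is the product of $\rho^{d-1}d\rho/(d-1)!$ and
the normalized measure on $F_i$. Choose $\chi\in C_c^\infty(1,1+\delta)$ with
$\int\chi^2\rho^dd\rho=d!$, and let $U(x):=\chi(\rho)u(\lambda)$. Then
$U\in\mathcal S_{d+1}$ and
\begin{equation}\label{eq:cone}
\|U\|=1,\qquad\sum_{i=0}^dw_i\int_{\{x_i=0\}}U^2
\geq\frac{d}{1+\delta}\,\Lambda_p(w).
\end{equation}
By the chain rule, the operator $H$ on $\R^{d+1}_+$ takes the form
\[
H=B+\rho^{-1}L,\qquad B:=-\rho\,\partial_\rho^2-(d+1)\,\partial_\rho .
\]
If $u=\sum_{n\leq p}u_n$ with $u_n\in\V_n(K)$, we therefore have the orthogonal
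decomposition
\[
H^\ell U=\sum_{n=0}^p\big[(B+\mu_n/\rho)^\ell\chi\big]u_n .
\]
The function in brackets is a polynomial in $\mu_n$ with leading term
$\mu_n^\ell\rho^{-\ell}\chi$. Since $\rho\geq1$ on the support of $\chi$ and
$\mu_n\leq p(p+d)$, it follows that
\begin{equation}\label{eq:HU}
\|H^\ell U\|\leq p^{2\ell}(1+C/p).
\end{equation}

\textbf{Step 2: Localization.} At each point of $K$, some barycentric coordinate
is at least $1/(d+1)$. Hence, there are $\theta_0,\ldots,\theta_d\in C^\infty(K)$
such that $\sum_\alpha\theta_\alpha^2=1$ and $\theta_\alpha=0$ on $F_\alpha$. Put
$U_\alpha:=\theta_\alpha(\lambda)U$ and $f_\alpha:=\widehat{U_\alpha}$. From
\eqref{eq:hankel} and \eqref{eq:cone} we get
\begin{equation}\label{eq:local}
\sum_\alpha\|f_\alpha\|^2=1,\qquad
\frac{d}{1+\delta}\,\Lambda_p(w)\leq
\sum_\alpha\sum_{i\neq\alpha}w_iJ_i(f_\alpha).
\end{equation}
In the variables $\zeta\in\R^{2d+2}$, the commutator of $H^\ell$ and
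$\theta_\alpha$ is a differential operator of order at most $2\ell-1$. Its
coefficients are bounded on $\{1\leq\rho\leq2\}$ and do not depend on $p$. By
\eqref{eq:HU}, $\|U\|=1$ and interpolation, the derivatives of $U$ of order at
most $2\ell-1$ have $L^2$ norm at most $Cp^{2\ell-1}$. Together with
$|\theta_\alpha|\leq1$ this gives
\begin{equation}\label{eq:moment}
\big\||t|^\ell f_\alpha\big\|=\|H^\ell U_\alpha\|\leq p^{2\ell}(1+C/p).
\end{equation}

\textbf{Step 3: Truncation.} Let $T:=(1+\delta)p^2$. We split
$f_\alpha=f_\alpha'+f_\alpha''$, where $f_\alpha'$ is the part supported in
$\{|t|\leq T\}$. For fixed $t_\alpha$, the function $f'_\alpha$ of the other $d$
variables is supported in a simplex on which their sum is at most $T$. We scale
this simplex, apply Definition \ref{def:M} and integrate over $t_\alpha$:
\[
\sum_{i\neq\alpha}w_iJ_i(f_\alpha')\leq T\,M(w^\alpha)\,\|f_\alpha\|^2 .
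\]
On every line in the direction of $t_i$, the integral of $|t|^{-2\ell}$ over the
part where $|t|>T$ is at most $T^{1-2\ell}$. The Cauchy--Schwarz inequality and
\eqref{eq:moment} yield
\[
J_i(f_\alpha'')\leq T^{1-2\ell}\big\||t|^\ell f_\alpha\big\|^2
\leq T(1+\delta)^{-2\ell}(1+C/p)^2 .
\]
Each $J_i^{1/2}$ is a seminorm. Therefore \eqref{eq:local} implies
\[
\Big(\frac{d\,\Lambda_p(w)}{(1+\delta)^2p^2}\Big)^{1/2}
\leq(M^*)^{1/2}+\Big(d\sum_iw_i\Big)^{1/2}(1+\delta)^{-\ell}(1+C/p).
\]
We let first $p\to\infty$, then $\ell\to\infty$, and finally $\delta\to0$.
\end{proof}

Propositions \ref{prop:liminf} and \ref{prop:limsup} prove Theorem
\ref{thm:limit}. By the monotonicity and homogeneity of $M$, and by Lemma
\ref{lem:M2} in the appendix, we arrive at the following statement on
\eqref{eq:trace}.

\begin{corollary}\label{cor:simplex}
Let $K\subset\R^d$ be any simplex, numbered such that $F_0$ is a facet of least
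measure. Then
\[
\lim_{p\to\infty}\frac{C_p(K)}{p^2}=\frac{M(|F_1|,\ldots,|F_d|)}{d\,|K|}.
\]
For a triangle whose two longest edges have lengths $w_1,w_2$, the number
$M(w_1,w_2)$ is the unique solution $M>\max\{w_1,w_2\}$ of
\begin{equation}\label{eq:M2}
\frac{w_1+w_2}{M}-\log\Big(1-\frac{w_1}M\Big)-\log\Big(1-\frac{w_2}M\Big)
=\frac{(w_1+w_2)^2}{w_1w_2}.
\end{equation}
\end{corollary}

\begin{remark}
The upper bound in \eqref{eq:explicit}, divided by $\tau_p$, tends to
$d\log d/(d-1)$. This is $1.3862\ldots$ for $d=2$ and $1.6479\ldots$ for $d=3$.
In view of \eqref{eq:Mvalues} and Theorem \ref{thm:limit}, the leading
coefficient in \eqref{eq:explicit} cannot be lowered by more than $0.2\%$ in
these dimensions, and it is asymptotically exact as $d\to\infty$. For fixed $p$
we have only the enclosure \eqref{eq:explicit}, not a formula for $\Lambda_p$.
\end{remark}

\section{The minimal penalty for the SIPG method}\label{sec:sipg}

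Let $\Omega\subset\R^d$ be a bounded polytopal domain and $\T$ a conforming
simplicial mesh of $\Omega$. For a facet $F$ of the mesh, $\T_F$ is the set of
the one or two simplices which contain $F$. We put $\omega_F:=1/\#\T_F$ and
denote by $n_K$ the outer unit normal of $K$. Jumps and averages on $F$ are
\[
\jump{u}:=\sum_{K\in\T_F}u|_K\,n_K,\qquad
\avg{\mathbf q}:=\omega_F\sum_{K\in\T_F}\mathbf q|_K .
\]
Let the diffusion coefficient $A$ be a symmetric positive definite matrix $A_K$
on each $K\in\T$. For $k\geq1$, let $\Pol_k(\T)$ be the space of discontinuous
piecewise polynomials of degree at most $k$. The SIPG discretization of
$-\operatorname{div}(A\nabla u)=f$ with Dirichlet boundary conditions is based
on the symmetric bilinear form $a_\gamma$ on $\Pol_k(\T)$ with
\[
a_\gamma(u,u):=\sum_{K\in\T}\int_KA\nabla u\cdot\nabla u
-2\sum_F\int_F\avg{A\nabla u}\cdot\jump u+\sum_F\sigma_F\int_F|\jump u|^2 .
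\]
For a parameter $\gamma>0$, the penalty is
\begin{equation}\label{eq:sigma}
\sigma_F:=\gamma\sum_{K\in\T_F}\omega_F^2\,(n_K\cdot A_Kn_K)\frac{|F|}{|K|}.
\end{equation}
We denote the first sum in $a_\gamma(u,u)$ by $G(u)$ and the last one by $P(u)$.
The facet-wise trace estimate guarantees coercivity for
$\gamma>(d+1)\tau_{k-1}$. The next theorem identifies the exact threshold.

\begin{theorem}\label{thm:sipg}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] If $\gamma>\Lambda_{k-1}$, then for every mesh and every coefficient
\[
a_\gamma(u,u)\geq\Big(1-\sqrt{\Lambda_{k-1}/\gamma}\Big)\big(G(u)+P(u)\big)
\qquad\forall u\in\Pol_k(\T).
\]
\item[(b)] If $\gamma<\Lambda_{k-1}$ and $\T$ is any mesh containing a simplex
with no facet on $\partial\Omega$, then there are a coefficient $A$ and a
function $u\in\Pol_k(\T)$ with $a_\gamma(u,u)<0$.
\item[(c)] If $\gamma<\Lambda_{k-1}$ and $A=I$, then there are a mesh of
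$\Omega$ and a function $u\in\Pol_k(\T)$ with $a_\gamma(u,u)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a):} This is the usual coercivity argument, with the facets of each
simplex kept together. We have
$|A_K\nabla u\cdot n_K|\leq(n_K\cdot A_Kn_K)^{1/2}|A_K^{1/2}\nabla u|$, and the
components of $A_K^{1/2}\nabla u|_K$ belong to $\Pol_{k-1}(K)$. The
Cauchy--Schwarz inequality over all pairs $(K,F)$ with $F\subset\partial K$
gives
\begin{align*}
\Big|\sum_F\int_F\avg{A\nabla u}\cdot\jump u\Big|
&\leq\Big(\sum_K|K|\sum_{F\subset\partial K}
\big\|A_K^{1/2}\nabla u|_K\big\|_F^2\Big)^{1/2}
\Big(\frac{P(u)}\gamma\Big)^{1/2}\\
&\leq\Big(\frac{\Lambda_{k-1}}{\gamma}\,G(u)P(u)\Big)^{1/2}.
\end{align*}
It remains to use $2\sqrt{GP}\leq G+P$.

\textbf{(b):} Let $K$ be such a simplex. Choose a unit vector $e$ with
$b_F:=e\cdot n_K|_F\neq0$ for all facets $F$ of $K$. Let $q\in\Pol_{k-1}(K)$
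satisfy $\|q\|_K=1$ and $\sum_{F\subset\partial K}\|q\|_F^2=\Lambda_{k-1}$, and
choose $v\in\Pol_k(K)$ with $\partial_ev=q$. Set
\begin{equation}\label{eq:eta}
\eta_F:=\frac{2|K|}{\gamma|F|\,b_F}.
\end{equation}
The neighbours $K_F$ of $K$ across its facets $F$ are distinct. We define $u:=v$
on $K$. On $K_F$, we let $u$ be the extension of $(v-\eta_Fq)|_F$ which is
constant in the direction of one edge of $K_F$ not contained in $F$. Elsewhere
$u:=0$. Then $\jump u=\eta_Fq\,n_K$ on each facet $F$ of $K$. Take
$A=ee^{\mathsf T}+\varepsilon I$ on $K$ and $A=\varepsilon I$ on all other
simplices. As $\varepsilon\to0$,
\[
a_\gamma(u,u)\to|K|+\sum_{F\subset\partial K}
\Big(-b_F\eta_F|F|+\frac{\gamma\,b_F^2\,\eta_F^2|F|^2}{4|K|}\Big)\|q\|_F^2
=|K|\Big(1-\frac{\Lambda_{k-1}}\gamma\Big)<0 .
\]

\textbf{(c):} Start from a mesh with an inner facet $F_0$, and let $K'$ be a
simplex containing $F_0$. Choose Cartesian coordinates such that the barycentre
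of $F_0$ is the origin, $F_0\subset\{x_d=0\}$ and $K'\subset\{x_d\geq0\}$. Let
$e$ be the $d$-th unit vector. For small $\varepsilon>0$, the point
$\varepsilon e$ lies in the interior of $K'$. We join it to the facets of $K'$
and obtain a conforming mesh. Let $K$ be the new simplex with facet $F_0$. It is
the image of the fixed simplex $\hat K:=\operatorname{conv}(F_0\cup\{e\})$ under
$D_\varepsilon:=\operatorname{diag}(1,\ldots,1,\varepsilon)$, so
$|K|=\varepsilon|\hat K|$. As $\varepsilon\to0$, all other simplices converge to
nondegenerate ones. Every facet $F$ of $K$ is an inner facet, $|F|$ has a
positive limit, and $b_F:=e\cdot n_K|_F$ satisfies $b_F^2\to1$.

Choose $\hat q$ and $\hat v$ on $\hat K$ as in (b), and put
$q:=\hat q\circ D_\varepsilon^{-1}$,
$v:=\varepsilon\,\hat v\circ D_\varepsilon^{-1}$. Then $\|q\|_K=1$,
$\sum_F\|q\|_F^2=\Lambda_{k-1}$, and uniformly on $K$
\[
v=O(\varepsilon),\qquad\nabla v=qe+O(\varepsilon).
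\]
Define $\eta_F=O(\varepsilon)$ by \eqref{eq:eta}, and define $u$ as in (b).
Outside $K$, both $u$ and $\nabla u$ are $O(\varepsilon)$. Hence, the other
simplices and the facets not contained in $\partial K$ contribute
$O(\varepsilon^2)$ to $a_\gamma(u,u)$. On a facet $F$ of $K$ we have
\[
\avg{\nabla u}\cdot n_K=\tfrac12b_Fq+O(\varepsilon),\qquad
\sigma_F=\frac{\gamma|F|}{4|K|}+O(1).
\]
Therefore,
\[
a_\gamma(u,u)=|K|\Big(1-\frac1\gamma\sum_{F\subset\partial K}
\big(2-b_F^{-2}\big)\|q\|_F^2\Big)+O(\varepsilon^2)
=|K|\Big(1-\frac{\Lambda_{k-1}}\gamma+o(1)\Big),
\]
which is negative for small $\varepsilon$.
\end{proof}

The combination with Theorems \ref{thm:explicit} and \ref{thm:limit} gives the
penalty rule announced in the introduction.

\begin{corollary}
The SIPG method of degree $k$ with the penalty \eqref{eq:sigma} is coercive on
every conforming simplicial mesh, with a constant independent of the mesh and of
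$A$, if
\[
\gamma>(k+7/6)^2\log2\quad\text{for }d=2,\qquad
\gamma>\frac{\log d}{d-1}(k+d-1)^2\quad\text{for }d\geq3 .
\]
The infimum of all $\gamma$ for which it is coercive on every such mesh equals
$(M_d+o(1))\,k^2/d$ as $k\to\infty$. This is true already for the Laplacian.
\end{corollary}

\begin{remark}
The proof of (a) is unchanged if the factor $\omega_F$ in the average and in
\eqref{eq:sigma} is replaced by nonnegative weights $\omega_{K,F}$. Hence,
$\Lambda_{k-1}$ can replace $(d+1)\tau_{k-1}$ in weighted variants such as
\cite{DG}. The mesh in (c) contains a flat simplex. For the Laplacian on a given
well-shaped mesh a smaller penalty may suffice, and shape-dependent criteria
such as \cite{AR,GV} can exploit this. We do not determine such mesh-dependent
thresholds.
\end{remark}

\appendix

\section{A sum of reciprocal weights}

\begin{lemma}\label{lem:sum}
Let $X>0$ be given by \eqref{eq:X} and $W_{m,j}$ by \eqref{eq:W}. Then
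$X>y_{p+1}$, and \eqref{eq:sum} holds.
\end{lemma}

\begin{proof}
Let $c:=2a_d-d-2$, that is, $c=1/3$ for $d=2$ and $c=d-2$ for $d\geq3$. In both
cases,
\begin{equation}\label{eq:c}
c^2+6c+1\geq2d-\frac2d,\qquad2c(c+3)\geq d(d-1).
\end{equation}
Indeed, for $d=2$ these inequalities read $28/9\geq3$ and $20/9\geq2$. For
$d\geq3$ they follow from $d^2\geq7$ and $d^2-d\geq4$. Put
$Y:=y_{p+1}+1=y_p+3$, so that $X^2=(Y+c)^2-2d+2/d$. The first inequality in
\eqref{eq:c} gives
\[
Z:=X^2-Y^2+1\geq2c\,y_p,\qquad X^2-y_p^2\geq2(c+3)\,y_p .
\]
In particular, $X^2\geq Y^2-1>y_{p+1}^2$. Fix $0\leq j\leq p$ and let
$A:=X^2-y_j^2$. The second inequality in \eqref{eq:c} now implies
\begin{equation}\label{eq:ZA}
ZA\geq4c(c+3)\,y_p^2\geq2d(d-1)\,y_j^2 .
\end{equation}

We have $W_{j,j}=2A$. For $m>j$ we have $1/W_{m,j}=\omega(y_m^2+1)$ with
\[
\omega(z):=\frac1{A+(d-1)(z-1-y_j^2)},
\]
which is positive and convex for $z\geq(y_j+1)^2$. The intervals
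$[(y_m-1)^2,(y_m+1)^2]$, $j<m\leq p+1$, have length $4y_m$ and midpoint
$y_m^2+1$, and they tile $[(y_j+1)^2,Y^2]$. By convexity,
\[
\sum_{m=j+1}^{p+1}\frac{4y_m}{W_{m,j}}\leq\int_{(y_j+1)^2}^{Y^2}\omega(z)\,dz
=\frac1{d-1}\log\frac{dA-(d-1)Z}{A+2(d-1)y_j}.
\]
With $\varepsilon:=2(d-1)y_j/A$ and $\eta:=(d-1)Z/(dA)$ we obtain
\[
(d-1)\sum_{m=j}^{p+1}\frac{4y_m}{W_{m,j}}
\leq\varepsilon+\log d+\log(1-\eta)-\log(1+\varepsilon)
\leq\log d+\frac{\varepsilon^2}2-\eta .
\]
Finally, $\varepsilon^2/2\leq\eta$ is equivalent to the inequality
$ZA\geq2d(d-1)y_j^2$ from \eqref{eq:ZA}.
\end{proof}

\section{The weighted Maynard constant in two dimensions}

For equal weights, the following lemma is contained in
\cite[Sec.~6]{Polymath}. As there, we exhibit a positive eigenfunction.

\begin{lemma}\label{lem:M2}
For $w_1,w_2>0$, the constant $M(w_1,w_2)$ is the unique solution
$M>\max\{w_1,w_2\}$ of \eqref{eq:M2}.
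\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:M2} decreases strictly from $\infty$ to $0$, so
there is exactly one solution $M$. Put $a:=M/w_1>1$, $b:=M/w_2>1$,
$c:=a+b-1$, and
\[
I(x):=\int_0^x\frac{dy}{(a-y)^2(b-1+y)},\qquad0\leq x\leq1 .
\]
Equation \eqref{eq:M2} says that
$\log\frac{ab}{(a-1)(b-1)}=c(a+b)/(ab)$. A partial fraction decomposition
therefore gives
\[
I(1)=\frac1{ca(a-1)}+\frac1{c^2}\log\frac{ab}{(a-1)(b-1)}=\frac1{(a-1)b}.
\]
Define
\[
f_1(x):=\big((a-x)I(x)\big)'=\frac1{(a-x)(b-1+x)}-I(x),\qquad f_2(x):=I(1-x).
\]
Then $f_1(1)=0$ and $\big((b-1+x)f_1(x)\big)'=-I(x)$. Hence,
\[
\int_0^{1-x}f_1=(a-1+x)f_2(x),\qquad\int_0^{1-x}f_2=(b-1+x)f_1(x).
\]
In particular, $f_1$ and $f_2$ are positive on $[0,1)$. Let
$f(t):=f_1(t_1)+f_2(t_2)$ for $|t|\leq1$, and $f:=0$ otherwise. The last two
identities mean that
\[
w_1\int f\,dt_1=Mf_2(t_2),\qquad w_2\int f\,dt_2=Mf_1(t_1).
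\]
For any $g\in L^2(\R^2_+)$ supported in $\{|t|\leq1\}$, the Cauchy--Schwarz
inequality in the form
$(\int g\,dt_i)^2\leq\int f\,dt_i\int(g^2/f)\,dt_i$ yields
\[
w_1J_1(g)+w_2J_2(g)\leq M\int_{|t|<1}g^2\,\frac{f_2(t_2)+f_1(t_1)}{f(t)}\,dt
=M\|g\|^2 .
\]
Equality holds for $g=f$.
\end{proof}

\end{document}
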